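# Greedy is optimal for semi-streaming matching: a short proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that, for every fixed $\varepsilon>0$, finding a $(1/2+\varepsilon)$-approximate bipartite matching in one pass requires $n^{1+\Omega(1/\log\log n)}$ bits of memory. Assadi, Jiang and Xiang proved this bound for ratios above $0.558\ldots$ using their blueprint framework, and then for ratios above $1/2$ by constructing optimal blueprints. Our proof needs no blueprints. A single inequality defines the edges of the hard instance, and the factor of two comes from the reflection principle for the simple random walk.

## 1. Introduction

The edges of an $n$-vertex bipartite graph $G$ arrive one at a time. A single-pass algorithm with $s$ bits of memory keeps a state in $\{0,1\}^s$, updates it after each edge, and computes its output from the final state. The update and output functions are arbitrary, and may depend on a random string that is not charged to the memory. The algorithm *finds an $\alpha$-approximation* if its output is a matching of $G$ with at least $\alpha\,\nu(G)$ edges, where $\nu(G)$ is the maximum matching size. When it fails it may output anything, including non-edges. It is *semi-streaming* if $s\le n(\log n)^{O(1)}$.

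### Previous results

The greedy algorithm is a semi-streaming $1/2$-approximation [3]. Goel, Kapralov and Khanna [6] ruled out ratios above $2/3$. Kapralov improved this to $1-1/e$ [7] and then to $1/(1+\ln 2)$ [8].

Assadi, Jiang and Xiang [1, Result 1 and Theorem 4] proved that every constant ratio above $(8-2\sqrt{10})/3\approx0.558$ requires $n^{1+\Omega(1/\log\log n)}$ space. They did so by reducing the problem to the construction of finite objects called blueprints. In a sequel [2] they built optimal blueprints from random walks. Combined with the framework of [1], these rule out every constant ratio above $1/2$. To our knowledge, that combination is the simplest previous proof of either bound.

### What is new

We give a direct proof of the following theorem, which contains the main theorems of both [1] and [2].

**Theorem 1.** *For every $\varepsilon>0$ there is $c>0$ such that the following holds for all sufficiently large $n$. There is a distribution over edge streams of simple $n$-vertex bipartite graphs on which every single-pass algorithm, deterministic or randomized, with at most $n^{1+c/\log\log n}$ bits of memory finds a $(1/2+\varepsilon)$-approximation with probability at most $n^{-c/\log\log n}$.*

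The threshold $1/2$ is due to [2]. Our contribution is the proof. Its only outside ingredients are the inequalities of Markov, Chebyshev, Jensen, Hölder and Hoeffding. The table compares it with the earlier route.

| Task | In [1, 2] | Here |
|---|---|---|
| Obtaining the ratio | Recursive amplification of blueprints [1], or absorbed walks with a starting law found by linear programming, random delays and truncation [2] | The reflection principle for an unrestricted walk started at $0$ |
| Hiding a large matching | Extended Ruzsa–Szemerédi graphs, their product with a blueprint, and a final matching to auxiliary vertices | Translation by a random sign vector on a torus |
| Using the memory bound | An entropy and KL-divergence argument | A counting argument |

The main theorems of [1, 2] are stated for constant ratios. Our parameters are explicit, so we also get a bound with a vanishing advantage over greedy.

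**Theorem 2.** *For all sufficiently large $n$ there is a distribution over edge streams of $n$-vertex bipartite graphs on which every single-pass semi-streaming algorithm finds a $\bigl(1/2+3(\log n)^{-1/10}\bigr)$-approximation with probability $o(1)$.*

### The idea

Every point $x$ of a torus carries a $\pm1$ walk $S_0(x),\dots,S_T(x)$, and one step of all the walks is determined in each round. Every point has $2T$ copies on each side of the graph. For neighbouring points $x$ and $y$, copy $i$ of $x$ is joined to copy $j$ of $y$ as soon as the walk of $x$ leads the walk of $y$ by $i+j-1$.

Each $x$ has a hidden neighbour whose walk is the mirror image of its own. This gives a matching with $2\max_t S_t(x)$ edges per point.

The algorithm, however, must remember an edge before the later steps are drawn. For any edge fixed at that time, the two walks almost always continue nearly in parallel, so the lead persists until time $T$. Edges whose lead persists are covered by about $|S_T(x)|$ vertices per point.

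By the reflection principle, $\max_t S_t$ and $|S_T|$ have almost the same mean. So the algorithm loses a factor of two.

### Credit

Using random walks with opposite steps, and pairing them at the times of their maxima, comes from [2]. Revealing one hidden index per round comes from [1, 7, 8], and the product form of the vertex set follows [1]. Colouring a grid by inner products with nearly orthogonal directions, with a buffer between colours, goes back to Fischer et al. [4]. Its use for streaming, together with random edge deletions, is due to [6]. The pattern of edges between the copies of two points is the graph used by Gamlath et al. [5] for online matching. Lemma 5 plays the role of the compression bound in [1].

## 2. The hard instance

Write $[k]=\{1,\dots,k\}$. Fix integers $T\ge4$ and $d$, and put

$$
X=(\mathbb Z_{2d}^{\,d})^T,\qquad N=|X|=(2d)^{dT},\qquad \delta=\frac1{4T},\qquad r=\left\lfloor\frac{\exp\bigl(d/(32T^2)\bigr)}{2T}\right\rfloor .
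$$

We assume that $d$ is large enough that $r\ge1$. A point $x\in X$ consists of $T$ blocks $x_1,\dots,x_T\in\mathbb Z_{2d}^{\,d}$.

**Walks.** Let $\chi:\mathbb Z_{2d}\to\{\pm1\}$ equal $+1$ on $\{0,\dots,d-1\}$ and $-1$ on $\{d,\dots,2d-1\}$. Choose $u_1,\dots,u_T\in\{\pm1\}^d$ independently and uniformly, and write $u=(u_1,\dots,u_T)$. Define

$$
S_t(x)=\sum_{k=1}^{t}\chi\bigl(\langle u_k,x_k\rangle\bigr)\qquad(0\le t\le T).
$$

For any fixed $u$ and uniform $x\in X$, the residues $\langle u_k,x_k\rangle$ are independent and uniform in $\mathbb Z_{2d}$. Hence $S_0(x),\dots,S_T(x)$ is a simple random walk. In particular,

$$
\mu:=\frac1N\sum_{x\in X}|S_T(x)|
$$

depends only on $T$. A simple random walk has $\mathbb E S_T^2=T$ and $\mathbb E S_T^4\le3T^2$. Hölder's inequality $(\mathbb E S_T^2)^3\le\mu^2\,\mathbb E S_T^4$ therefore gives $\mu\ge\sqrt{T/3}>1$.

**The stream.** The two sides $L$ and $R$ are disjoint copies of $X\times[2T]$. A *candidate* is a pair $\bigl((x,i),(y,j)\bigr)\in L\times R$ such that all $dT$ coordinates of $y-x$ are $\pm1$. For $t\in[T]$, let $B_t$ be the set of candidates for which $t$ is the first time that

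$$
\boxed{\,S_t(x)-S_t(y)\ \ge\ i+j-1.\,}\tag{1}
$$

*Erase* each candidate with probability $\delta$, independently of the other candidates and of $u$. Let $H_t$ be the set of unerased members of $B_t$. The stream lists $H_1,H_2,\dots,H_T$, each in lexicographic order, and $G$ is the graph formed by these edges.

The sets $B_t$ are disjoint, so $G$ is a simple bipartite graph on $4TN$ vertices. Note that $B_1,\dots,B_t$ depend only on $u_1,\dots,u_t$.

## 3. A large matching

**Lemma 3.** *For every $u$, we have $\nu(G)\ge(2\mu-2)N$ with probability at least $1-2/N$ over the erasures.*

*Proof.* Since $\langle u_k,u_k\rangle=d$ and $\chi(z+d)=-\chi(z)$, we have $S_t(x+u)=-S_t(x)$ for all $x$ and $t$. Let $M(x)=\max_{0\le t\le T}S_t(x)$, so that $0\le M(x)\le T$. Consider the candidates

$$
\bigl((x,i),\ (x+u,\ 2M(x)+1-i)\bigr),\qquad x\in X,\quad 1\le i\le2M(x).
$$

Each satisfies (1) at a time when $S_t(x)=M(x)$, so it lies in $B_1\cup\dots\cup B_T$. They form a matching, because $x\mapsto x+u$ is a bijection. This matching has $2N\,\mathbb E M$ edges, where the expectation is over uniform $x$.

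For an integer $a\ge1$, reflect a walk after its first visit to $a$. This is a bijection between the walks that visit $a$ and end below $a$, and the walks that end above $a$. Thus

$$
\Pr[M\ge a]=2\Pr[S_T\ge a]-\Pr[S_T=a].
$$

Summing over $a\ge1$ and using the symmetry of $S_T$ gives

$$
\mathbb E M=\mu-\Pr[S_T\ge1]\ge\mu-\tfrac12 .
$$

So the matching has at least $(2\mu-1)N$ edges. It has at most $2TN$ edges, so the number of its edges that are erased has mean and variance at most $2TN\delta=N/2$. By Chebyshev's inequality, more than $N$ of them are erased with probability at most $2/N$. ∎

## 4. A small set that covers almost every edge

Call $z\in\mathbb Z_{2d}$ *borderline* if $\chi(z+a)\ne\chi(z)$ for some integer $a$ with $|a|\le d/(4T)$. The borderline residues are the first and last $\lfloor d/(4T)\rfloor$ residues in each half of $\mathbb Z_{2d}$. They make up at most a $1/(2T)$ fraction of all residues.

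Let $b(x)$ be the number of $k\in[T]$ for which $\langle u_k,x_k\rangle$ is borderline. For every $u$, the average of $b(x)$ over $x\in X$ is at most $1/2$. Define

$$
C=\{(x,i)\in L:\ i\le S_T(x)+2b(x)\}\ \cup\ \{(y,j)\in R:\ j\le-S_T(y)\}.
$$

This set depends only on $u$, and it always satisfies

$$
|C|\le\sum_{x\in X}\bigl(|S_T(x)|+2b(x)\bigr)\le(\mu+1)N.\tag{2}
$$

Call a candidate *uncovered* if neither of its endpoints is in $C$.

**Lemma 4.** *Fix $t\in[T]$, the vectors $u_1,\dots,u_t$, and any $e\in B_t$. Over the choice of $u_{t+1},\dots,u_T$, the probability that $e$ is uncovered is at most $1/r$.*

*Proof.* Let $e=\bigl((x,i),(y,j)\bigr)$, and write $y_k=x_k+v_k$ with $v_k\in\{\pm1\}^d$. For $k>t$, the integer $\langle u_k,v_k\rangle$ is a sum of $d$ independent uniform signs. By Hoeffding's inequality,

$$
\Pr\bigl[\,|\langle u_k,v_k\rangle|>d/(4T)\,\bigr]\le2\exp\bigl(-d/(32T^2)\bigr).
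$$

So with probability at least $1-1/r$, we have $|\langle u_k,v_k\rangle|\le d/(4T)$ for all $k>t$. Assume that this holds.

Then for $k>t$, the walks of $x$ and $y$ take the same $k$-th step unless $\langle u_k,x_k\rangle$ is borderline. Each step at which they differ changes their difference by $2$. Hence, by (1),

$$
S_T(x)-S_T(y)+2b(x)\ \ge\ S_t(x)-S_t(y)\ \ge\ i+j-1 .
$$

If $e$ were uncovered, we would have $S_T(x)+2b(x)\le i-1$ and $-S_T(y)\le j-1$. The left side would then be at most $i+j-2$, a contradiction. ∎

## 5. What a small memory can retain

Suppose an algorithm just stored $s$ edges of $H_t$. By Lemma 4, at most $s/r$ of them would end up uncovered, in expectation. The next lemma gives a similar bound for an arbitrary use of $s$ bits. In its application, $m$ is the memory state and $Z$ is the randomness of the rest of the stream.

**Lemma 5.** *Let $H$ be a random subset of a finite set $B$ that contains each element independently with probability $1-\delta$. Let $m=m(H)\in\{0,1\}^s$ be a function of $H$, and let $Z$ be a random variable independent of $H$. Let $F$ be a function with values $F(\sigma,Z)\subseteq B$ such that*

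$$
\Pr_Z[e\in F(\sigma,Z)]\le1/r\qquad\text{for all }e\in B\text{ and }\sigma\in\{0,1\}^s .
$$

*Then*

$$
g:=\mathbb E\Bigl[\,|F(m,Z)|\cdot\mathbf 1\{F(m,Z)\subseteq H\}\Bigr]\ \le\ \frac2\delta\Bigl(1+\frac sr\Bigr).
$$

*Proof.* Take copies $Z_1,\dots,Z_r$ of $Z$, independent of each other and of $H$. Let $F_k=F(m,Z_k)$ if this set is contained in $H$, and $F_k=\emptyset$ otherwise. Put $U=F_1\cup\dots\cup F_r$, so that $U\subseteq H$. We bound $\mathbb E|U|$ from both sides.

First condition on $H$. The sets $F_k$ are then independent and identically distributed. An element $e$ lies in each of them with some probability $q\le1/r$. So it lies in $U$ with probability

$$
1-(1-q)^r\ \ge\ rq-\tbinom r2q^2\ \ge\ rq/2 .
$$

Summing over $e$ and averaging over $H$ gives $\mathbb E|U|\ge rg/2$.

Now condition on $Z_1,\dots,Z_r$ instead. The set $U$ is determined by $m$ and by which of the $F_k$ are empty. So it belongs to a fixed family $\mathcal A$ of at most $2^{s+r}$ sets. A fixed set $A\subseteq B$ is contained in $H$ with probability $(1-\delta)^{|A|}\le2^{-\delta|A|}$. Therefore

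$$
\mathbb E_H\,2^{\delta|U|}\ \le\ \sum_{A\in\mathcal A}2^{\delta|A|}\Pr[A\subseteq H]\ \le\ 2^{s+r}.
$$

Jensen's inequality, followed by averaging over the $Z_k$, gives $\mathbb E|U|\le(s+r)/\delta$. Comparing the two bounds proves the lemma. ∎

## 6. Proof of the theorems

**Proposition 6.** *Let $\alpha=\dfrac{\mu+2}{2\mu-2}=\dfrac12+\dfrac3{2\mu-2}$. On the stream of Section 2, an algorithm with $s$ bits of memory finds an $\alpha$-approximation with probability at most*

$$
\frac{9T^2}{N}\Bigl(1+\frac sr\Bigr).\tag{3}
$$

*Proof.* By averaging over its random string, we may assume that the algorithm is deterministic. If its output is a matching of $G$, let $Y_t$ be the number of uncovered output edges in $B_t$. Otherwise let $Y_t=0$.

Fix $t$, and condition on $u_1,\dots,u_t$ and $H_1,\dots,H_{t-1}$. This fixes $B_1,\dots,B_t$. We apply Lemma 5 with $B=B_t$, $H=H_t$ and the following choices.

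- Let $m$ be the state after $H_t$ has been read. Under the conditioning, it is a function of $H_t$.
- Let $Z$ consist of $u_{t+1},\dots,u_T$ and the erasure decisions for all candidates outside $B_1\cup\dots\cup B_t$. It is independent of $H_t$, and it determines both $C$ and $H_{t+1},\dots,H_T$.
- To define $F(\sigma,Z)$, run the algorithm from state $\sigma$ on $H_{t+1},\dots,H_T$, and keep the output edges that lie in $B_t$ and are uncovered.

Lemma 4 gives $\Pr_Z[e\in F(\sigma,Z)]\le1/r$ for all $e$ and $\sigma$. If the actual output is a matching of $G$, then $F(m,Z)\subseteq H_t$ and $Y_t=|F(m,Z)|$. So Lemma 5 gives $\mathbb E Y_t\le8T(1+s/r)$, first conditionally and then by averaging. By Markov's inequality,

$$
\Pr[\,Y_1+\dots+Y_T\ge N\,]\le\frac{8T^2}N\Bigl(1+\frac sr\Bigr).
$$

Suppose that the algorithm finds an $\alpha$-approximation and that $\nu(G)\ge(2\mu-2)N$. Then its output is a matching of $G$ with at least $(\mu+2)N$ edges. By (2), at most $(\mu+1)N$ of them touch $C$, so $Y_1+\dots+Y_T\ge N$. Adding the failure probability $2/N$ of Lemma 3 gives (3). ∎

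It remains to choose the parameters. Given $n$ and $T$, let $d$ be the largest integer with $4T(2d)^{dT}\le n$, and add isolated vertices so that $G$ has exactly $n$ vertices. By the maximality of $d$ and the bound $(1+1/d)^d<3$,

$$
\frac nN<\frac{4T(2d+2)^{(d+1)T}}{(2d)^{dT}}\le4T(6d+6)^T.\tag{4}
$$

**Proof of Theorem 1.** Since $\mu\ge\sqrt{T/3}$, we can fix a constant $T=T(\varepsilon)$ with $\alpha\le1/2+\varepsilon$. Then $d=\Theta(\log n/\log\log n)$. Hence there is $c=c(\varepsilon)>0$ such that $r\ge n^{3c/\log\log n}$ for all large $n$. By (4), $n/N\le(\log n)^{O(1)}$. For $s\le n^{1+c/\log\log n}$, the bound (3) is therefore at most

$$
(\log n)^{O(1)}\Bigl(\frac1n+n^{-2c/\log\log n}\Bigr)\ \le\ n^{-c/\log\log n}
$$

once $n$ is large. ∎

**Proof of Theorem 2.** Take $T=\lfloor(\log n)^{1/5}\rfloor$. Since $\mu\ge\sqrt{T/3}$, we have $\alpha\le1/2+3(\log n)^{-1/10}$ for large $n$. Now $d=\Theta(T^4/\log T)$, so $\log r=\Theta(T^2/\log T)$. By (4), $\log(n/N)=O(T\log T)$. A semi-streaming algorithm has $s\le nT^{O(1)}$. So (3) is at most $\exp\bigl(O(T\log T)\bigr)\,(1/n+1/r)$, which tends to $0$. ∎
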